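\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\par\medskip\noindent\underline{#1}\ }
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Mean divergence of Lagrange interpolation\\ in several variables}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract:}
\begin{quote}
In one variable, interpolation at the zeros of orthogonal polynomials converges in the mean. We show that in $d\ge2$ variables no choice of nodes gives mean convergence for the Hermite weight on $\RR^d$, on the sphere, on the ball or on the simplex: there is always a continuous function whose interpolating polynomials are unbounded already in $L_1$. In particular, the interpolation inequalities of Marcinkiewicz--Zygmund type fail for all nodes and all $1\le p<\infty$. On the compact domains we find the exact amount of data needed. There are $L_1$-convergent projections onto the spaces $V_n$ of polynomials of degree $\le n$ which use at most $N_n$ function values if and only if $\liminf N_n/\dim V_n>1$.
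\end{quote}

\section{Introduction and results}

Erd\H os and Tur\'an [ET] showed that the polynomials interpolating a continuous function on a compact interval at the zeros of the orthogonal polynomials of a weight $w$ converge in $L_2(w)$. Thus Faber's divergence phenomenon, which affects every array of nodes, can be avoided by passing from the uniform norm to a mean. For the Hermite weight, convergence in $L_p$ was obtained by Nevai [N] and K\"onig [K]; see also the survey [L]. K\"onig's tool is the Marcinkiewicz--Zygmund inequality
\begin{equation}\label{koenig}
\int_\RR|q(t)e^{-t^2/2}|^p\,dt\le c_p\sum_{j=1}^{n+1}\mu_j|q(t_j)e^{-t_j^2/2}|^p,\qquad \deg q\le n,\quad 1<p<4,
\end{equation}
where the $t_j$ are the zeros of $H_{n+1}$ and the $\mu_j$ are comparable to their spacings. It yields mean convergence for continuous $f$ with $f(t)(1+|t|)^\alpha e^{-t^2/2}\to0$, $\alpha>1/p$, and it extends to polynomials with values in precisely the UMD-spaces.

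In several variables, orthogonal polynomials usually have too few common zeros. The basic question is then whether there is \emph{any} array of nodes for which interpolation of total degree $n$ converges in the mean. On the square there is one, the Padua points [BDVX]. On the sphere, Sloan [S] observed that the argument of Erd\H os and Tur\'an needs more nodes than interpolation permits, and introduced hyperinterpolation as a substitute; see also [SW]. Marzo [M] used Fefferman's ball multiplier theorem to exclude two-sided Marcinkiewicz--Zygmund inequalities on the sphere with the minimal number of nodes when $p\ne2$. These results do not decide whether interpolation can converge in $L_2$, or at least in $L_1$. We prove that it cannot.

Throughout, $d\ge2$, and $\Pi_n$ denotes the polynomials of total degree $\le n$. We consider a space $M$ with a measure $\sigma$, spaces of functions $V_n$ and numbers $r_n\to\infty$ of one of the following kinds.
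\begin{enumerate}
\item[(H)] $M=\RR^d$ with Lebesgue measure, $V_n=\Pi_n\cdot e^{-|x|^2/2}$ and $r_n^2=2n+d$.
\item[(R)] $M$ is a closed smooth Riemannian manifold of dimension $d$ with its volume, $r_n$ increases to $\infty$, and $V_n$ is spanned by the eigenfunctions of $-\Delta$ with eigenvalues $\le r_n^2$. For $M=S^d$ and $r_n^2=n(n+d-1)$ these are the spherical polynomials of degree $\le n$.
\item[(P)] $M$ is the unit ball or the standard simplex in $\RR^d$, and $V_n=\Pi_n$. We identify the ball with the upper half of $S^d$ by $y\mapsto(y_1,\dots,y_d)$, and the simplex with the positive orthant of $S^d$ by $y\mapsto(y_1^2,\dots,y_d^2)$. Distance and measure are those of $S^d$. We put $r_n^2=n(n+d-1)$ for the ball and $r_n^2=2n(2n+d-1)$ for the simplex.
\end{enumerate}
A \underline{sampling projection} on a finite set $\Lambda_n\subset M$ is a linear map $T_n:\CC^{\Lambda_n}\to V_n$ with $T_n(q|_{\Lambda_n})=q$ for all $q\in V_n$. We write $T_nf$ for $T_n(f|_{\Lambda_n})$. Necessarily $\#\Lambda_n\ge\dim V_n$. In the case of equality, $\Lambda_n$ is called \underline{unisolvent} and $T_n$ is Lagrange interpolation.

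\head{Theorem 1.}
Let $U\subset M$ be open and non-empty, $\alpha\ge0$ and $\omega_n=(1+r_n\dist(\cdot,U))^\alpha$. Let $T_n$ be sampling projections on sets $\Lambda_n$ with $\#\Lambda_n=\dim V_n+o(r_n^d)$. Then the best constants in
\begin{equation}\label{main}
\int_M|T_ng|\,\omega_n^{-1}\,d\sigma\le c_n\max_{t\in\Lambda_n}|g(t)|\,\omega_n(t),\qquad g\in\CC^{\Lambda_n},
\end{equation}
tend to infinity. Here $n$ may run through any infinite set of positive integers.

\head{Corollary.}
Let $1\le p<\infty$, let the sets $\Lambda_n=\{t_j\}$ be unisolvent, and let $\mu_j=\mu_j^n\ge0$. Assume that $\sup_n\sum_j\mu_j<\infty$, or in case (H) only that $\sup_n\sum_j\mu_j(1+|t_j|)^{-b}<\infty$ for some $b$. Then there is no constant $c$ such that for all $n$ and $q\in V_n$
\begin{equation}\label{mz}
\int_M|q|^p\,d\sigma\le c\sum_j\mu_j|q(t_j)|^p .
\end{equation}

\head{Remarks.}
\begin{enumerate}
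\item[(i)] Some normalization of the $\mu_j$ is clearly needed. The weights in (\ref{koenig}) satisfy the one used here, so (\ref{koenig}) has no analogue in higher dimensions, even for scalar polynomials.
\item[(ii)] For compact $M$, the reverse of (\ref{mz}) with $q=1$ implies the normalization. Two-sided inequalities are thus impossible for every $p$, including $p=2$.
\end{enumerate}

The mean convergence theorems of [N] and [K] fail in the following strong sense.

\head{Theorem 2.}
Let $I_n$ be Lagrange interpolation by $\Pi_n$ at arbitrary unisolvent sets $\Lambda_n\subset\RR^d$. There is a continuous $f:\RR^d\to\RR$ with
\[
\lim_{|x|\to\infty}f(x)(1+|x|)^\alpha e^{-|x|^2/2}=0\qquad\mbox{for every }\alpha
\]
such that for all $\beta\ge0$ and $1\le p<\infty$
\[
\limsup_{n\to\infty}\int_{\RR^d}\big|I_nf(x)\,(1+|x|)^{-\beta}e^{-|x|^2/2}\big|^p\,dx=\infty .
\]

In the compact cases, call $0\le w\in L_1(\sigma)$ \underline{admissible} if $w^{-\varepsilon}\in L_1(\sigma)$ for some $\varepsilon>0$ and $w$ has a positive lower bound on some non-empty open set. The measures $w\,d\sigma$ include Lebesgue measure and all Jacobi weights on the ball and the simplex.

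\head{Theorem 3.}
Consider case (R) or (P), and let $w$ be admissible.
\begin{enumerate}
\item[(a)] For every array of unisolvent sets there is $f\in C(M)$ whose Lagrange interpolants are unbounded in $L_1(w\,d\sigma)$.
\item[(b)] For $1\le p\le2$ and integers $N_n\ge\dim V_n$ the following are equivalent:
 \begin{enumerate}
 \item[(1)] There are sampling projections $T_n$ on sets of at most $N_n$ points such that $T_nf\to f$ in $L_p(w\,d\sigma)$ for all $f\in C(M)$.
 \item[(2)] $\liminf_n N_n/\dim V_n>1$.
 \end{enumerate}
\end{enumerate}

\head{Remarks.}
\begin{enumerate}
\item[(i)] The implication $(2)\Rightarrow(1)$ is a known application of the sparsification theorem in [BSS], cf.\ [LT]. The new assertions are (a) and $(1)\Rightarrow(2)$.
\item[(ii)] Our proof gives no rate of divergence, and it does not cover $p<1$.
\end{enumerate}

Theorem 1 is reduced, by weak limits in the manner of Beurling, to a proposition on functions with spectrum in a ball. A special case of that proposition says that the ball has no Riesz basis of exponentials. This special case is not claimed as new. It is the subject of a recent preprint of Ortega-Cerd\`a [O], which we cite from memory. No result of [O] is used below, but we owe to it the idea of letting a frequency cross the boundary at a generic point and using that a sphere meets its translates in null sets.

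A Riesz basis provides separated nodes and two-sided bounds in $L_2$. In our situation the nodes may cluster, and there is only a one-sided bound from $\ell_\infty$ to $L_1$. Grothendieck's theorem converts it into an $L_2$-bound with weights which are merely integrable, and Fourier projections need not be bounded for such weights. The main new step is to estimate singular numbers instead of norms. On a thin spherical shell of frequencies, integrable weights can spoil only a small proportion of the dimensions.

\section{Kernel asymptotics, spherical shells and singular numbers}

Positive constants are denoted by $c$ and $C$, with additional dependences shown by subscripts. In all cases the balls of $M$ satisfy $\sigma(B(y,t))\le Ct^d$.

Let $L=-\Delta+|x|^2$ in case (H) and $L=-\Delta$ in case (R). In case (P), $M$ is a fundamental domain for a group $\mathcal G$ of sign changes of the coordinates of $S^d$, and $L$ is $-\Delta$ acting on the $\mathcal G$-invariant functions on $S^d$. In each case $V_n$ is spanned by the eigenfunctions of $L$ with eigenvalues in $[0,r_n^2]$.

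For real $\chi\in C_c^\infty(\RR)$, let $K_n^\chi$ denote the operator $\chi(L/r_n^2)$ as well as its kernel with respect to $\sigma$. This kernel is real, symmetric and continuous. Let $k_\chi$ be the function on $\RR^d$ with Fourier transform $\hat k_\chi(\xi)=\int k_\chi(x)e^{-ix\cdot\xi}dx=\chi(|\xi|^2)$.

\head{Lemma 1.}
For all $m>0$ and $y,y'\in M$,
\begin{equation}\label{decay}
|K_n^\chi(y,y')|\le C_{\chi,m}\,r_n^d\,(1+r_n\dist(y,y'))^{-m}.
\end{equation}
Let the points $z_n$ stay in a compact subset of the interior of $M$. Put $\kappa_n(x)=\exp_{z_n}(x/r_n)$, the tangent space being identified isometrically with $\RR^d$. Then, locally uniformly in $x,x'\in\RR^d$,
\begin{equation}\label{limit}
r_n^{-d}K_n^\chi(\kappa_nx,\kappa_nx')\longrightarrow k_\chi(x-x').
\end{equation}

\head{Proof.}
We use the semiclassical functional calculus. By [DS, Thm.~8.7], $\chi(-h^2\Delta+|X|^2)$ has a Weyl symbol $a_h(X,\xi)=\chi(|\xi|^2+|X|^2)+O(h)$, the error being measured in the Schwartz space. With $h=r_n^{-2}$ and $y=r_nX$ this gives, in case (H),
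\[
K_n^\chi(y,y')=\Big(\frac{r_n}{2\pi}\Big)^d\int e^{ir_n(y-y')\cdot\xi}\,a_h\Big(\frac{y+y'}{2r_n},\xi\Big)\,d\xi .
\]
Integration by parts yields (\ref{decay}), and dominated convergence yields (\ref{limit}).

On a closed manifold, $\chi(-h^2\Delta)$ is a semiclassical pseudodifferential operator of order $-\infty$ with principal symbol $\chi(|\xi|_y^2)$, see [Z, Thm.~14.9]. So its kernel is $O(h^\infty)$ away from the diagonal. In local coordinates it is an integral of the above type, with $h=1/r_n$ and amplitude $\chi(|\xi|_y^2)+O(h)$, rapidly decreasing in $\xi$. Case (R) follows in the same way.

In case (P) the kernel is $\sum_{g\in\mathcal G}K(y,gy')$, where $K$ is the kernel on the sphere. We have $\dist(y,gy')\ge\dist(y,y')$ for $y,y'\in M$, which gives (\ref{decay}). For $g\ne1$ the distances $\dist(z_n,gz_n)$ are bounded below, so only $g=1$ contributes to (\ref{limit}).\eop

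Let $s_1(A)\ge s_2(A)\ge\dots$ be the singular numbers of a compact operator between Hilbert spaces. Write $\|A\|_{HS}$ and $\|A\|_{nuc}$ for the Hilbert--Schmidt and nuclear norms. Recall that
\[
s_{i+j-1}(AB)\le s_i(A)s_j(B),\quad s_j(A)\le j^{-1/2}\|A\|_{HS},\quad \|AB\|_{nuc}\le\|A\|_{HS}\|B\|_{HS}.
\]
We measure the size of $A$ by
\[
\nu(A)=\inf\{\operatorname{rank}A_0+\|A_1\|_{nuc}:\ A=A_0+A_1\}.
\]
This functional is subadditive, and
\begin{equation}\label{nu}
\nu(A)\ge m\,\min(1,s_{2m}(A)),\qquad m=1,2,\dots
\end{equation}
Indeed, if $\operatorname{rank}A_0<m$, then $s_m(A_1)\ge s_{2m}(A)$.

Sequences on $\ZZ^d$ have Fourier series on $[-\pi,\pi)^d$. For $0<\delta\le1/16$ let
\[
S=S_\delta=\{\xi:\ |\,|\xi|-1|\le8\delta\}.
\]
Let $P=P_\delta$ be the orthogonal projection of $\ell_2=\ell_2(\ZZ^d)$ onto the sequences whose Fourier series vanishes off $S$. A sequence $H$ is identified with the operator of multiplication by $H$. The next lemma is the only place where $d\ge2$ is used.

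\head{Lemma 2.}
Let $0<\gamma<1$, and let the Fourier series $\hat H$ of $H\in\ell_1(\ZZ^d)$ vanish for $|\xi|<\gamma$. If $E:\ell_2^N\to\ell_2$ has norm $\le1$, then
\[
\nu(PHPE)\le C_\gamma\Big(\delta^{5/8}N^{1/2}\|H\|_1^{1/2}
+\delta\!\!\sum_{\delta^{-1/4}<|H(j)|\le\delta^{-2}}\!\!|H(j)|+\delta^2\|H\|_1\Big).
\]

\head{Proof.}
Let $|\xi|\ge\gamma/2$. If $\zeta$ and $\zeta-\xi$ belong to $S$, then $|2\zeta\cdot\xi-|\xi|^2|\le C\delta$, so $\zeta$ lies in a slab of width $C\delta/\gamma$. Since $d\ge2$, such a slab meets a sphere of radius between $1/2$ and $3/2$ in a set of surface measure $\le C(\delta/\gamma)^{1/2}$. Hence
\begin{equation}\label{shell}
|S\cap(S+\xi)|\le C_\gamma\delta^{3/2},\qquad|\xi|\ge\gamma/2 .
\end{equation}
Divide $S$ into at most $C_\gamma$ pieces $S^a$ of diameter $\le\gamma/4$, with projections $P^a$. If $\dist(S^a,S^b)<\gamma/2$, then $P^aHP^b=0$. It suffices to estimate $\nu(P^aHP^bE)$ for each of the remaining pairs.

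Split $H=H'+H''+H'''$ according to whether $|H(j)|\le\delta^{-1/4}$, $\delta^{-1/4}<|H(j)|\le\delta^{-2}$ or $|H(j)|>\delta^{-2}$. For $\zeta\in S^a$ and $\zeta'\in S^b$ we have $\gamma/2\le|\zeta-\zeta'|\le3<\pi$. So (\ref{shell}) and Parseval's identity give
\[
\|P^aH'P^b\|_{HS}^2=(2\pi)^{-2d}\int_{S^a}\int_{S^b}|\hat H'(\zeta-\zeta')|^2d\zeta'd\zeta
\le C_\gamma\delta^{3/2}\|H'\|_2^2\le C_\gamma\delta^{5/4}\|H\|_1 .
\]
Together with $\|E\|_{HS}\le N^{1/2}$, this bounds $\|P^aH'P^bE\|_{nuc}$ by the first term.

Each unit coordinate vector $u$ satisfies $\|Pu\|_2^2=(2\pi)^{-d}|S|\le C\delta$. Writing $H''$ as a sum of operators of rank one, we get $\|P^aH''P^b\|_{nuc}\le C\delta\|H''\|_1$. Finally, $H'''$ has rank at most $\delta^2\|H\|_1$.\eop

\section{Failure of the interpolation inequalities}

We begin with a consequence of weak compactness.

\head{Lemma 3.}
Let $D\subset\RR^d$ be a countable set whose closure contains $S^{d-1}$. Let $(x_s)_{s\in D}$ be a bounded family in a Hilbert space, and let $\eta>0$. Then there are finitely many convex combinations $y_1,\dots,y_J$ of the $x_s$, and a set $\Theta\subset S^{d-1}$ whose closure has at least half of the surface measure, with the following property. For all $\theta\in\Theta$ and $\delta>0$, some convex combination of the $x_s$ with $|s-\theta|<\delta$ has distance $<\eta$ from one of the $y_i$.

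\head{Proof.}
For each $\theta\in S^{d-1}$ choose a weak limit $x(\theta)$ of a sequence $x_{s_k}$ with $s_k\to\theta$. By Mazur's theorem, $x(\theta)$ lies in the closed convex hull of $\{x_s:|s-\theta|<\delta\}$ for every $\delta>0$. Let $y_1,y_2,\dots$ enumerate the convex combinations with rational coefficients. The sets $\Theta_J=\{\theta:\min_{i\le J}\|x(\theta)-y_i\|<\eta\}$ increase to $S^{d-1}$, and so do their closures. Take $\Theta=\Theta_J$ with $J$ large.\eop

Let $\Omega$ be the open unit ball of $\RR^d$, $\mathcal S$ the Schwartz space and $e_t(x)=e^{it\cdot x}$. The spectrum of a tempered distribution is the support of its Fourier transform. If the spectrum is compact, the distribution is a smooth function whose derivatives all have polynomial growth. We write $\|\cdot\|_\lambda$ for the norm of $L_2(\lambda)$.

\head{Proposition.}
Let $\lambda$ and $\rho$ be positive measures on $\RR^d$ with $(\lambda+\rho)(\{|x|\le R\})\le CR^d$ for all $R\ge1$. Then the following two statements cannot both hold.
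\begin{enumerate}
\item[(A)] For all $v\in\mathcal S$ with spectrum in $\Omega$ and all $\psi\in\mathcal S$,
\[
\Big|\int v\psi\,dx\Big|\le C\|v\|_\lambda\|\psi\|_\rho .
\]
\item[(B)] For every $g\in\mathcal S$ there is a tempered function $F$ with spectrum in $\overline\Omega$ such that $F=g$ $\lambda$-a.e.\ and, for all $\psi\in\mathcal S$,
\[
\Big|\int F\psi\,dx\Big|\le C\|g\|_\lambda\|\psi\|_\rho .
\]
\end{enumerate}

\head{Proof.}
Assume (A) and (B). We interpolate waves with frequencies just outside $\Omega$, and collect in an operator $Z$ the parts of the interpolants with frequencies near $\partial\Omega$. Condition (A) will force $\nu(Z)$ to be large, while lemmas 2 and 3 make it small. Constants without subscripts do not depend on the parameters $\eta,J,\gamma,\delta,R$ introduced below.

\medskip\noindent
\emph{Step 1: discretization.}
Fix an even $k\in\mathcal S$ with $\hat k=1$ on $2\overline\Omega$ and $\hat k=0$ off $3\Omega$. For $j\in\ZZ^d$ put
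\[
\beta_j=1+\int|k(x-j)|\,d(\lambda+\rho)(x).
\]
Since $\sum_{|j|\le R}|k(x-j)|\le C(1+|x|/R)^{-d-1}$, we have $\sum_{|j|\le R}\beta_j\le CR^d$ for $R\ge1$. Let $\ell_+$ and $\ell_-$ be the Hilbert spaces of sequences with the norms
\[
\|u\|_\pm^2=\sum_j|u(j)|^2\beta_j^{\pm1}.
\]
Functions on $\RR^d$ are regarded as sequences by restriction. For Schwartz functions with spectrum in $(-\pi,\pi)^d$, restriction preserves the unweighted inner product and commutes with smooth Fourier multipliers.

By the Cauchy--Schwarz inequality, $\psi=\sum_ju(j)k(\cdot-j)$ satisfies $\|\psi\|_{\lambda+\rho}\le C\|u\|_+$. For finitely supported $u$, and $F$ with spectrum in $\overline\Omega$, we have $\int F\psi\,dx=\sum_ju(j)F(j)$. So (A) and (B) imply, respectively,
\begin{equation}\label{minus}
\|v\|_-\le C\|v\|_\lambda,\qquad\|F\|_-\le C\|g\|_\lambda .
\end{equation}
If $w\in\mathcal S$ has spectrum in $2\overline\Omega$, then $w=\sum_jw(j)k(\cdot-j)$ by Poisson summation. Hence
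\begin{equation}\label{plus}
\|w\|_\lambda\le C\|w\|_+ .
\end{equation}
Fix a real $\phi\in\mathcal S$, $\phi\ne0$, with spectrum in $\Omega$, $\|\phi\|_\infty\le1$ and $\|\phi\|_2\le1$. For $R\ge1$ let $\phi_R=\phi(\cdot/R)$. The growth conditions give
\begin{equation}\label{phi}
\|\phi_R\|_\lambda^2\le CR^d,\qquad\|\phi_R(\cdot-l)\|_+^2\le C(R+|l|)^d\quad(l\in\ZZ^d).
\end{equation}

\medskip\noindent
\emph{Step 2: choice of interpolants.}
Let $D$ be a countable dense subset of $\{1<|s|<2\}$. For $s\in D$ apply (B) to $g=e_s\phi_R$, and put $f_s^R=e_{-s}F$. Then
\begin{equation}\label{fs}
f_s^R=\phi_R\ \ \lambda\mbox{-a.e.},\qquad\operatorname{spec}f_s^R\subset\overline\Omega-s,\qquad\|f_s^R\|_-\le CR^{d/2}.
\end{equation}
From now on $R$ runs through a sequence tending to $\infty$ along which all the numbers $R^{-d}\langle f_s^R,f_{s'}^R\rangle_-$ converge. Their limits form the Gram matrix of a bounded family $(x_s)_{s\in D}$ in some Hilbert space.

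Let $\eta>0$ and apply lemma 3. Let $h_i=h_i^R$ be the convex combination of the $f_s^R$ with the same coefficients as $y_i$, and put $H_i=\phi_Rh_i$, $i=1,\dots,J$. Only finitely many $s$ occur here, and each has $1<|s|<2$. So there is $\gamma\in(0,1)$ such that for large $R$
\begin{equation}\label{Hi}
\operatorname{spec}H_i\subset\{\gamma\le|\xi|<\pi\},\qquad\|H_i\|_{\ell_1}\le\|\phi_R\|_+\|h_i\|_-\le CR^d .
\end{equation}

Next let $0<\delta\le1/16$. It is essential that $J$, $\gamma$ and the $H_i$ do not depend on $\delta$. In what follows $R$ is large, depending on $\eta$ and $\delta$; in particular $4/R<\delta$. Choose a finite $\delta$-net $\Theta'$ in $\Theta$ and put
\[
\Gamma=\{t\in(10/R)\ZZ^d:\ 1-2\delta\le|t|\le1-\delta,\ \dist(t,\Theta')\le4\delta\},\qquad N=\#\Gamma .
\]
The two inequality conditions hold throughout the $\delta/4$-neighbourhood of the set $\{r\theta:\theta\in\overline\Theta,\ 5\delta/4\le1-r\le7\delta/4\}$. This set has volume $\ge c\delta$, and therefore
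\begin{equation}\label{N}
c\,\delta R^d\le N\le C\delta R^d .
\end{equation}
Now use the conclusion of lemma 3 at the finitely many points of $\Theta'$. For each $t\in\Gamma$ it provides an index $i(t)$ and a convex combination $g_t$ of functions $f_s^R$ with $|s-t|<5\delta$, such that
\begin{equation}\label{close}
\|g_t-h_{i(t)}\|_-\le\eta R^{d/2}.
\end{equation}
Let $(u_t)$ be the unit vector basis of $\ell_2(\Gamma)$. With $P=P_\delta$, define
\[
Z:\ell_2(\Gamma)\to\ell_2,\qquad Zu_t=R^{-d/2}P(e_t\phi_R^2g_t).
\]

\medskip\noindent
\emph{Step 3: lower estimate of $\nu(Z)$.}
Choose a smooth function $0\le\chi_\delta\le1$ which equals $1$ for $|\,|\xi|-1|\le6\delta$ and vanishes for $|\,|\xi|-1|\ge7\delta$. Let $Q$ be the Fourier multiplier with symbol $\chi_\delta$. Consider the Schwartz functions
\[
a_t=R^{-d/2}e_t\phi_R^4,\qquad b_t=R^{-d/2}e_t\phi_R^3g_t,\qquad w_t=Qb_t,\qquad v_t=a_t-b_t+w_t .
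\]
The $a_t$ have pairwise disjoint spectra, contained in $\{1-3\delta<|\xi|<1\}$. By (\ref{fs}), $b_t$ has spectrum in $(1+6\delta)\Omega$, so $b_t-w_t$ has spectrum in $(1-6\delta)\overline\Omega$. Also $a_t=b_t$ $\lambda$-a.e. Consequently
\begin{equation}\label{vt}
\operatorname{spec}v_t\subset\Omega,\qquad v_t=w_t\ \ \lambda\mbox{-a.e.},\qquad
\langle v_t,a_{t'}\rangle=\begin{cases}c_0,&t=t',\\0,&t\ne t',\end{cases}
\end{equation}
where $c_0=\int\phi^8dx>0$ and the inner product is the unweighted one.

Define $V:\ell_2(\Gamma)\to\ell_-$, $W:\ell_2(\Gamma)\to\ell_+$ and $A:\ell_-\to\ell_2(\Gamma)$ by
\[
Vu_t=v_t,\qquad Wu_t=w_t,\qquad Au=(\langle u,a_t\rangle)_{t\in\Gamma}.
\]
Then $AV=c_0\,\mathrm{Id}$, and $\|A\|_{HS}^2=\sum_t\|a_t\|_+^2\le CN$ by (\ref{phi}). From (\ref{minus}), (\ref{vt}) and (\ref{plus}) we get
\[
\|Vu\|_-\le C\|Vu\|_\lambda=C\|Wu\|_\lambda\le C\|Wu\|_+ .
\]
Hence $s_j(V)\le Cs_j(W)$ for all $j$.

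Multiplication by $\phi_R$ moves spectra by less than $\delta$, so $Q\phi_R=Q\phi_RP$ on $\ell_2$. Thus $W=GZ$ with $G=Q\phi_R:\ell_2\to\ell_+$. On sequences, $Q$ is convolution with the rapidly decreasing sequence $\check\chi_\delta$, and $\|\check\chi_\delta\|_2^2\le C\delta$. By (\ref{phi}) and (\ref{N}), for large $R$,
\[
\|G\|_{HS}^2=\sum_l|\check\chi_\delta(l)|^2\,\|\phi_R(\cdot-l)\|_+^2\le C\delta R^d+C_\delta\le CN .
\]
With $m=[N/4]$ we therefore have $s_m(A)\le C$ and $s_m(G)\le C$. It follows that
\[
c_0=s_{4m-2}(AV)\le C\,s_m(A)\,s_{3m-1}(W)\le C\,s_m(A)\,s_m(G)\,s_{2m}(Z)\le C\,s_{2m}(Z).
\]
Now (\ref{nu}) and (\ref{N}) give
\begin{equation}\label{lower}
\nu(Z)\ge c_1\,\delta R^d,
\end{equation}
where $c_1>0$ is independent of $\eta$, $\delta$ and $R$.

\medskip\noindent
\emph{Step 4: upper estimate of $\nu(Z)$.}
Let $E_iu_t=R^{-d/2}e_t\phi_R$ if $i(t)=i$, and $E_iu_t=0$ otherwise. These vectors are orthogonal and have spectrum in $S$. So $E_i:\ell_2(\Gamma)\to\ell_2$ has norm $\le1$ and $PE_i=E_i$. Define $Y:\ell_2(\Gamma)\to\ell_-$ by $Yu_t=R^{-d/2}e_t\phi_R(g_t-h_{i(t)})$. Then
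\[
Z=P\phi_RY+\sum_{i=1}^JPH_iPE_i .
\]
By (\ref{close}), $\|Y\|_{HS}^2\le\eta^2N$. Moreover
\[
\|P\phi_R:\ell_-\to\ell_2\|_{HS}^2=(2\pi)^{-d}|S|\,\|\phi_R\|_+^2\le C\delta R^d .
\]
Hence $\|P\phi_RY\|_{nuc}\le C_1\eta\,\delta R^d$, with $C_1$ independent of $\eta$, $\delta$ and $R$. Lemma 2, (\ref{Hi}) and (\ref{N}) now yield
\begin{equation}\label{upper}
\frac{\nu(Z)}{\delta R^d}\le C_1\eta+C_\gamma J\delta^{1/8}+C_\gamma\,\Sigma(\delta,R),
\end{equation}
where
\[
\Sigma(\delta,R)=R^{-d}\sum_{i=1}^J\ \sum_{\delta^{-1/4}<|H_i(j)|\le\delta^{-2}}|H_i(j)| .
\]

\medskip\noindent
\emph{Step 5: choice of the parameters.}
Take $\eta=c_1/(4C_1)$. This fixes $J$ and $\gamma$. Choose $\delta_0\le1/16$ with $C_\gamma J\delta_0^{1/8}\le c_1/4$, and put $\delta_{l+1}=\delta_l^8$. The intervals $(\delta_l^{-1/4},\delta_l^{-2}]$ are disjoint, so $\sum_l\Sigma(\delta_l,R)\le CJ$ by (\ref{Hi}). Hence there is $l_0$, independent of $R$, such that for every large $R$ some $l\le l_0$ satisfies $C_\gamma\Sigma(\delta_l,R)\le c_1/4$.

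Finally, take $R$ so large that (\ref{lower}) and (\ref{upper}) hold for each of $\delta_0,\dots,\delta_{l_0}$. With $\delta=\delta_l$ we obtain $c_1\le3c_1/4$, a contradiction.\eop

\head{Proof of theorem 1.}
Suppose that $c_n\le C$ along a subsequence. We construct measures satisfying (A) and (B), passing to further subsequences when needed. Shrinking $U$ only weakens (\ref{main}). So we may assume that $U=B(z,2\varepsilon_0)$ is a small ball whose closure lies in the interior of $M$, with $\varepsilon_0$ less than the injectivity radius.

\medskip\noindent
\emph{Factorization.}
Grothendieck's theorem [P, \S2] states that for a bounded bilinear form $b$ on $C(K_1)\times C(K_2)$, with $K_1,K_2$ compact, there are probability measures $\lambda^0,\rho^0$ such that $|b(g,\psi)|\le K_G\|b\|\,\|g\|_{\lambda^0}\|\psi\|_{\rho^0}$. Apply this to
\[
b(g,\psi)=\int_MT_n(g/\omega_n)\,\psi\,\omega_n^{-1}\,d\sigma
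\]
on $C(\Lambda_n)\times C(M)$. In case (H) use the one-point compactification of $M$, and afterwards discard the mass at infinity. We obtain measures $\lambda_n^0$ on $\Lambda_n$ and $\rho_n^0$ on $M$ of mass $\le1$. After averaging $\lambda_n^0$ with the uniform distribution, it charges every node. Put
\[
\lambda_n=r_n^d\omega_n^2\lambda_n^0,\qquad\rho_n=r_n^d\omega_n^2\rho_n^0,\qquad\sigma_n=r_n^d\sigma .
\]
Then for all $g$ and all continuous $\psi$, rapidly decreasing in case (H),
\begin{equation}\label{groth}
\Big|\int_MT_ng\cdot\psi\,d\sigma_n\Big|\le C\|g\|_{\lambda_n}\|\psi\|_{\rho_n}.
\end{equation}

Let $Q_n$ be the orthogonal projection of $L_2(\lambda_n)$ onto the orthogonal complement of $V_n|_{\Lambda_n}$. Its rank is $\#\Lambda_n-\dim V_n=\varepsilon_nr_n^d$, where $\varepsilon_n\to0$. For Lagrange interpolation, $Q_n=0$. Take an orthonormal basis $(\varphi_i)$ of the range of $Q_n$ and put $\tau_n=\sum_i|\varphi_i|^2\lambda_n$. This measure has mass $\varepsilon_nr_n^d$. By the Cauchy--Schwarz inequality,
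\begin{equation}\label{defect}
\|Q_n(g1_E)\|_{\lambda_n}^2\le\tau_n(E)\,\|g\|_{\lambda_n}^2,\qquad E\subset M .
\end{equation}

\medskip\noindent
\emph{Choice of a centre.}
The measure $\lambda_n^0+\rho_n^0+\tau_n/\tau_n(M)$, with the last term omitted if $\tau_n=0$, has mass $\le3$. By the weak type inequality for the maximal function there is $z_n\in B(z,\varepsilon_0)$ such that it gives mass $\le Ct^d$ to $B(z_n,t)$ for every $t>0$.

Put $D_n=r_n\dist(\cdot,z_n)$. We have $\omega_n=1$ where $D_n<\varepsilon_0r_n$, and $\omega_n\le(1+D_n)^\alpha$ everywhere. Thus for $R\ge1$
\begin{equation}\label{growth}
(\lambda_n+\rho_n+\sigma_n)(D_n\le R)\le CR^{d+2\alpha},\qquad\tau_n(D_n\le R)\le C\varepsilon_nR^d,
\end{equation}
and the first bound improves to $CR^d$ if $R<\varepsilon_0r_n$. Let $\kappa_n$ be as in lemma 1, restricted to $|x|<\varepsilon_0r_n$. We may assume that the pull-backs of $\lambda_n$ and $\rho_n$ under $\kappa_n$ converge vaguely to measures $\lambda$ and $\rho$. These satisfy the growth condition of the proposition. The pull-backs of $\sigma_n$ converge to Lebesgue measure.

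For continuous functions $\psi_n$ on $M$ and $\psi\in\mathcal S$, write $\psi_n\leadsto\psi$ if $\psi_n\circ\kappa_n\to\psi$ locally uniformly and $|\psi_n|\le C_m(1+D_n)^{-m}$ for every $m$. Every $\psi\in\mathcal S$ is such a limit: cut it off at $|x|\approx\varepsilon_0r_n/2$ and transplant it by $\kappa_n$. If $\psi_n\leadsto\psi$, then (\ref{growth}) controls the tails of the integrals, and so
\[
\|\psi_n\|_{\lambda_n}\to\|\psi\|_\lambda,\qquad\|\psi_n\|_{\rho_n}\to\|\psi\|_\rho,\qquad\int\psi_n\,d\sigma_n\to\int\psi\,dx .
\]
By lemma 1, also $K_n^\chi\psi_n\leadsto k_\chi*\psi$.

\medskip\noindent
\emph{Verification of (A).}
Let $v\in\mathcal S$ have spectrum in $\Omega$. Choose $\chi$ supported in $(-1,1)$ with $k_\chi*v=v$, and choose $v_n\leadsto v$. Then $q_n=K_n^\chi v_n$ belongs to $V_n$, so $T_nq_n=q_n$, and $q_n\leadsto v$. Inserting $q_n$ and $\psi_n\leadsto\psi$ into (\ref{groth}) gives (A) in the limit.

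\medskip\noindent
\emph{Verification of (B).}
Let $g_n\leadsto g$ and put $F_n=T_n(g_n-Q_ng_n)$. On $\Lambda_n$, the function $g_n-Q_ng_n$ is the restriction of an element of $V_n$. Hence $F_n=g_n-Q_ng_n$ on $\Lambda_n$. Split $g_n$ at $D_n=R$, use (\ref{defect}) and (\ref{growth}), and let first $n$ and then $R$ tend to infinity. This shows that
\begin{equation}\label{interp}
\|F_n-g_n\|_{\lambda_n}=\|Q_ng_n\|_{\lambda_n}\longrightarrow0 .
\end{equation}
By (\ref{groth}), whenever $\psi_n\leadsto\psi$,
\[
\limsup_n\Big|\int F_n\psi_n\,d\sigma_n\Big|\le C\|g\|_\lambda\|\psi\|_\rho .
\]
The space $\mathcal S$ is separable and $\|\cdot\|_\rho$ is a continuous seminorm on it. So, along a subsequence, $F(\psi)=\lim\int F_n\psi_n\,d\sigma_n$ exists for every $\psi\in\mathcal S$ and does not depend on the choice of $\psi_n\leadsto\psi$. This defines a tempered distribution $F$ with the bound required in (B).

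Let $\chi=1$ on $[0,1]$. Then $K_n^\chi F_n=F_n$, and the symmetry of the kernel gives $F(\psi)=F(k_\chi*\psi)$. Thus $F=k_\chi*F$ for every such $\chi$, so $F$ is a function with spectrum in $\overline\Omega$.

If $x_n\to x$, then $r_n^{-d}K_n^\chi(\kappa_nx_n,\cdot)\leadsto k_\chi(x-\cdot)$ by lemma 1. Therefore $F_n(\kappa_nx_n)\to(k_\chi*F)(x)=F(x)$. In other words, $F_n\circ\kappa_n\to F$ locally uniformly. Now (\ref{interp}) shows that $F=g$ $\lambda$-a.e.

Both (A) and (B) hold, which contradicts the proposition.\eop

\head{Proof of the corollary.}
Assume (\ref{mz}). If $M$ is compact, H\"older's inequality gives $\|q\|_1\le C\max_j|q(t_j)|$. This is (\ref{main}) with $\alpha=0$ and bounded $c_n$.

In case (H), let $U$ be the unit ball and $\alpha>\max(d,b/p)$. Then $(1+|x|)^\alpha\le2^\alpha\omega_n(x)$, and hence
\[
\int|q|\,\omega_n^{-1}dx\le C\|q\|_p\le C\max_j|q(t_j)|\,\omega_n(t_j).
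\]
In both cases this contradicts theorem 1.\eop

\section{Mean divergence of interpolating polynomials and oversampling}

\head{Proof of theorem 2.}
Let $\mathcal F$ be the Fr\'echet space of continuous $f:\RR^d\to\RR$ for which all the norms
\[
\|f\|_{(\alpha)}=\sup_x|f(x)|(1+|x|)^\alpha e^{-|x|^2/2},\qquad\alpha=0,1,2,\dots,
\]
are finite. For an integer $\beta\ge0$ consider the continuous seminorms
\[
\pi_{n,\beta}(f)=\int|I_nf(x)|(1+|x|)^{-\beta}e^{-|x|^2/2}dx .
\]
We claim that the set $\mathcal F_\beta=\{f:\sup_n\pi_{n,\beta}(f)<\infty\}$ is meagre. Otherwise the Banach--Steinhaus theorem gives $\alpha\ge\beta$ and $C$ with $\pi_{n,\beta}(f)\le C\|f\|_{(\alpha)}$ for all $n$ and $f$. Any real data $g$ on $\Lambda_n$ are the values of $fe^{-|x|^2/2}$ for a compactly supported continuous $f$ with $\|f\|_{(\alpha)}=\max_{\Lambda_n}|g(t)|(1+|t|)^\alpha$. For this $f$ we have $T_ng=e^{-|x|^2/2}I_nf$. Treating real and imaginary parts separately, we obtain (\ref{main}) for the unit ball $U$ with bounded $c_n$. This contradicts theorem 1.

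By Baire's theorem, some $f\in\mathcal F$ lies in none of the sets $\mathcal F_\beta$. By H\"older's inequality, boundedness of the integrals in theorem 2 for some $p$ and $\beta$ would put $f$ into $\mathcal F_{\beta'}$ for every integer $\beta'>\beta+d$.\eop

\head{Proof of theorem 3.}
Estimate (\ref{decay}), with $\chi\ge0$ and $\chi=1$ on $[0,1]$, shows that $\dim V_n\le Cr_n^d$ and that $\|q\|_\infty\le Cr_n^d\|q\|_{L_1(\sigma)}$ for $q\in V_n$. Put $\alpha=d/\varepsilon$, where $w^{-\varepsilon}\in L_1(\sigma)$. Since $\sigma(w<t)\le Ct^\varepsilon$, the set $\{w<cr_n^{-\alpha}\}$ carries at most half of $\int|q|\,d\sigma$ if $c$ is small. Hence
\[
\int|q|\,d\sigma\le Cr_n^\alpha\int|q|\,w\,d\sigma .
\]
Choose a ball $U$ such that $w\ge c$ on the concentric ball of twice the radius. Outside this larger ball $\omega_n\ge cr_n^\alpha$. Therefore
\[
\int|q|\,\omega_n^{-1}d\sigma\le C\int|q|\,w\,d\sigma,\qquad q\in V_n .
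\]
Data on $\Lambda_n$ extend to continuous functions with the same supremum. So theorem 1 shows that
\[
\|T_n:C(M)\to L_1(w\,d\sigma)\|\longrightarrow\infty
\]
along any subsequence on which $\#\Lambda_n/\dim V_n\to1$. The Banach--Steinhaus theorem now gives (a), and the implication $(1)\Rightarrow(2)$ of (b).

For $(2)\Rightarrow(1)$ we use [BSS, Thm.~3.1]. It states that if finitely many vectors $x_j\in\RR^m$ satisfy $\sum x_j\otimes x_j=\mathrm{Id}$ and if $b>1$, then there are $s_j\ge0$, at most $\lceil bm\rceil$ of them non-zero, with
\[
\mathrm{Id}\le\sum s_j\,x_j\otimes x_j\le C_b\,\mathrm{Id},\qquad C_b=\Big(\frac{\sqrt b+1}{\sqrt b-1}\Big)^2 .
\]
Choose $1<b<\liminf N_n/\dim V_n$. By Carath\'eodory's theorem, $w\,d\sigma$ has a finite positive quadrature formula which is exact on products of two elements of $V_n$. Apply the quoted result to the weighted evaluation functionals of this formula. For large $n$ we obtain at most $N_n$ nodes $t_j$ and weights $\mu_j>0$ with
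\[
\int|q|^2w\,d\sigma\le\sum_j\mu_j|q(t_j)|^2\le C_b\int|q|^2w\,d\sigma,\qquad q\in V_n .
\]
Taking $q=1$ gives $\sum\mu_j\le C_b\|w\|_1$. Let $T_nf\in V_n$ minimize $\sum\mu_j|f(t_j)-q(t_j)|^2$. Then $T_n$ is a sampling projection, and
\[
\int|T_nf|^2w\,d\sigma\le\sum_j\mu_j|T_nf(t_j)|^2\le\sum_j\mu_j|f(t_j)|^2\le C_b\|w\|_1\|f\|_\infty^2 .
\]
For the finitely many remaining $n$, use any unisolvent set. The spaces $V_n$ increase and their union is dense in $C(M)$. Hence $T_nf\to f$ in $L_2(w\,d\sigma)$, and so in $L_p(w\,d\sigma)$ for $1\le p\le2$.\eop

\head{References.}
\begin{description}
\item[{[BDVX]}] L. Bos, S. De Marchi, M. Vianello, Y. Xu; Bivariate Lagrange interpolation at the Padua points: the ideal theory approach, Numer.\ Math.\ 108 (2007), 43--57.
\item[{[BSS]}] J. Batson, D. A. Spielman, N. Srivastava; Twice-Ramanujan sparsifiers, SIAM J. Comput.\ 41 (2012), 1704--1721.
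\item[{[DS]}] M. Dimassi, J. Sj\"ostrand; Spectral asymptotics in the semi-classical limit, Cambridge Univ.\ Press, 1999.
\item[{[ET]}] P. Erd\H os, P. Tur\'an; On interpolation I, Ann.\ of Math.\ 38 (1937), 142--155.
\item[{[K]}] H. K\"onig; Vector-valued Lagrange interpolation and mean convergence of Hermite series, arXiv:math/9208202.
\item[{[L]}] D. S. Lubinsky; A survey of weighted approximation for exponential weights, arXiv:math/0701099.
\item[{[LT]}] I. Limonova, V. Temlyakov; On sampling discretization in $L_2$, J. Math.\ Anal.\ Appl.\ 515 (2022).
\item[{[M]}] J. Marzo; Marcinkiewicz--Zygmund inequalities and interpolation by spherical harmonics, J. Funct.\ Anal.\ 250 (2007), 559--587.
\item[{[N]}] P. Nevai; Mean convergence of Lagrange interpolation II, J. Approx.\ Theory 30 (1980), 263--276.
\item[{[O]}] J. Ortega-Cerd\`a; There are no Riesz bases of exponentials in balls and triangles, preprint, 2026.
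\item[{[P]}] G. Pisier; Grothendieck's theorem, past and present, Bull.\ Amer.\ Math.\ Soc.\ 49 (2012), 237--323.
\item[{[S]}] I. H. Sloan; Polynomial interpolation and hyperinterpolation over general regions, J. Approx.\ Theory 83 (1995), 238--254.
\item[{[SW]}] I. H. Sloan, R. S. Womersley; Constructive polynomial approximation on the sphere, J. Approx.\ Theory 103 (2000), 91--118.
\item[{[Z]}] M. Zworski; Semiclassical analysis, Amer.\ Math.\ Soc., Providence, 2012.
\end{description}

\end{document}
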